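\documentclass[a4paper,leqno,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rad}{{\text{\upshape rad}}}
\newcommand{\loc}{{\text{\upshape loc}}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cyl}{{\mathcal C}}
\newcommand{\Sq}{{\mathcal S}}
\DeclareMathOperator{\sech}{sech}

\title[The planar H\'enon problem]{On the planar H\'enon problem beyond the asymptotically linear regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nodal solutions of the H\'enon problem in the disc. For every exponent $p>1$ we prove optimal lower and upper bounds for the Morse index of the radial solution with two nodal zones. They give the exact index for $p$ near $1$ and for $p$ large, also at the resonant values of the weight. We then turn to least energy nodal solutions with $n$-fold symmetry, for which Amadori conjectured two sharp thresholds in $n$. We prove the symmetry breaking half of the conjecture for every $p>1$. We prove the symmetry half, with its sharp constant, for all $p$ above a universal exponent, and with a larger constant for every $p>1$. This settles two conjectures of Gladiali and Ianni on the Lane--Emden problem.
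\end{abstract}

\maketitle

\section{Introduction}

We are concerned with sign-changing solutions of the H\'enon problem
\begin{equation}\label{H}
\begin{cases}
-\Delta u=|x|^{\alpha}|u|^{p-1}u\quad&\text{in }B,\\
u=0&\text{on }\partial B,
\end{cases}
\end{equation}
where $B$ is the unit disc of $\R^2$, $\alpha\ge0$ and $p>1$.

Up to sign, \eqref{H} has a single radial solution $u_p^*$ with two nodal zones \cite{NN}, and it has the least energy among radial nodal solutions. Let $H^1_{0,n}$ be the space of functions in $H^1_0(B)$ that are even and $2\pi/n$-periodic in the polar angle. We write $U_{p,n}$ for any minimizer of the energy on the nodal Nehari set of $H^1_{0,n}$. The function $U_{p,1}$ is a least energy nodal solution \cite{BW,BWW} and is never radial \cite{AP,AG}. Whether $U_{p,n}$ is radial for $n\ge2$ was first studied by Gladiali and Ianni \cite{GI}, for $\alpha=0$.

The known answers involve two constants. If $z_i(\nu)$ is the $i$-th positive zero of the Bessel function $J_\nu$, they are defined by
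\begin{equation}\label{constants}
z_1(\beta)=z_2(0),\qquad \log\frac{\kappa-1}{2}=\frac12+\frac1{\kappa-1},
\end{equation}
so that $\beta\approx2.305$ and $\kappa\approx5.187$. The second one goes back to \cite{GGP}. Amadori \cite{A} proved that, for $p$ close to $1$, $U_{p,n}$ is nonradial if $n<\frac{2+\alpha}2\beta$ and radial if $n>\frac{2+\alpha}2\beta$. Amadori and Gladiali \cite{AGd} proved that it is nonradial for large $p$ if $n<\frac{2+\alpha}2\kappa$. Still for large $p$, clustered solutions have recently been constructed for $3<\frac{2n}{2+\alpha}<\kappa$ in \cite{BIP,GY}, and the uniqueness of $U_{p,1}$ up to rotations has been shown for $\alpha=0$ in \cite{CLZ}. In \cite{A} it is conjectured that, \emph{for every} $p>1$,
\begin{enumerate}
\item[(C1)] $U_{p,n}$ is nonradial if $n<\frac{2+\alpha}2\beta$;
\item[(C2)] $U_{p,n}$ is radial if $n\ge\frac{2+\alpha}2\kappa$.
\end{enumerate}
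For $\alpha=0$ it had already been conjectured in \cite{GI} that $U_{p,2}$ is nonradial for all $p$, and that $U_{p,n}$ is radial for $n\ge6$ and $p$ large.

The symmetry breaking results rest on the Morse index $m(u_p^*)$. It is determined by the two negative eigenvalues $\nu_1(p)<\nu_2(p)$ of a singular Sturm--Liouville problem, recalled in Section \ref{S3}. Their limits as $p\to1$ are found in \cite{A}, and those as $p\to\infty$ in \cite{DIP,AGd}; see \cite{ADI} for more nodal zones. These limits leave the index undetermined when $\frac{2+\alpha}2\beta$, respectively $\frac{2+\alpha}2\kappa$, is an integer. For arbitrary $p$, the best estimate we know of is $\nu_1(p)<-1<\nu_2(p)$, from \cite{AG}. Our first result gives the optimal bounds for $\nu_1$.

\begin{theorem}\label{T1}
For every $p>1$,
\begin{equation}\label{main}
\beta<\sqrt{-\nu_1(p)}<\kappa .
\end{equation}
Consequently, for every $\alpha\ge0$ and $p>1$,
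\begin{equation}\label{index}
2\left\lfloor\frac{2+\alpha}2\beta\right\rfloor+2\le m(u_p^*)\le2\left\lceil\frac{2+\alpha}2\kappa\right\rceil+2\left\lceil\frac\alpha2\right\rceil .
\end{equation}
For every $\alpha\ge0$, equality holds on the left when $p$ is close to $1$, and on the right when $p$ is large.
\end{theorem}

The lower bound yields (C1), including the borderline case. It also removes the restriction on $p$ from the multiplicity result \cite[Theorem 1.4]{A}.

\begin{theorem}\label{T2}
For every $\alpha\ge0$ and every $p>1$, the solutions $U_{p,n}$ with $n=1,\dots,\lfloor\frac{2+\alpha}2\beta\rfloor$ are nonradial. Their energies increase strictly with $n$, so they are distinct up to isometries and change of sign.
\end{theorem}

By \cite[Proposition 4.10]{A}, no larger $n$ has this property for all $p$. The upper bound in \eqref{main} is the linearized form of (C2): for $n\ge\frac{2+\alpha}2\kappa$ and all $p>1$, the second variation at $u_p^*$ is positive on the nonradial modes of $H^1_{0,n}$. For the minimizers themselves we prove the following.

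\begin{theorem}\label{T3}
There is a universal exponent $p_1$ such that, for every $\alpha\ge0$, $U_{p,n}=\pm u_p^*$ in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item $n\ge\frac{2+\alpha}2\kappa$ and $p\ge p_1$;
\item $n\ge37(2+\alpha)$ and $p>1$.
\end{enumerate}
\end{theorem}

The constant $\kappa$ in (i) is optimal by \cite{AGd}. Theorems \ref{T2} and \ref{T3} prove both conjectures of \cite{GI} quoted above. They do not give all of (C2). By \cite[Theorem 1.3]{GI} and Lemma \ref{Lmon} below, (C2) also holds for $p$ less than a universal $p_0>1$. What remains open is therefore the bounded region $p_0\le p<p_1$, $\kappa\le\frac{2n}{2+\alpha}<74$, where we only prove the linearized statement. The exponent $p_1$ comes from a compactness argument and is not explicit.

In Section \ref{S2} we merge $n$ and $\alpha$ into one real parameter. Theorem \ref{T1} is proved in Section \ref{S3} by non-asymptotic ODE estimates, and Theorems \ref{T2} and \ref{T3} in Section \ref{S4}. There the main tool is an identity of Kazdan--Warner type \cite{KW}, read as a bound for the mean of the solution with respect to a probability measure built from its angular derivative.

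\section{Preliminary remarks on the problem in a cylinder}\label{S2}

Throughout the paper $P=p+1$ and $v^\pm=\max\{\pm v,0\}$. We use a logarithmic version of the change of variables in \cite{dSP,AG}. For $U\in H^1_{0,n}$ set
\[
k=\frac{2n}{2+\alpha},\quad s=\frac{2+\alpha}2\log r,\quad\vartheta=n\theta,\quad U(r,\theta)=\Big(\frac{2+\alpha}2\Big)^{\frac2{p-1}}u(s,\vartheta).
\]
Then \eqref{H} becomes
\begin{equation}\label{cyl}
-\Delta_ku:=-u_{ss}-k^2u_{\vartheta\vartheta}=e^{2s}|u|^{p-1}u\ \text{ in }\cyl=(-\infty,0)\times\mathbb S^1,\qquad u(0,\cdot)=0 .
\end{equation}
Every $k>0$ arises from some pair $(n,\alpha)$. The solutions are bounded, and their first and second derivatives decay exponentially as $s\to-\infty$. Integrals over $\cyl$ refer to the measure $ds\,d\vartheta/2\pi$. We write $\bar v(s)$ for the mean of $v(s,\cdot)$, and
\[
\tilde v=v-\bar v,\qquad|\nabla v|^2=v_s^2+k^2v_\vartheta^2,\qquad\Sq(v)=\Big(\int|\nabla v|^2\Big)^{\frac P{p-1}}\Big(\int e^{2s}|v|^P\Big)^{-\frac2{p-1}} .
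\]
The solutions $U_{p,n}$ correspond to the functions attaining
\[
E_k=\min\big\{\Sq(v^+)+\Sq(v^-):\ v\text{ even in }\vartheta,\ v(0,\cdot)=0,\ v^\pm\neq0\big\},
\]
normalized by $\int|\nabla u^\pm|^2=\int e^{2s}(u^\pm)^P$. We call these functions \emph{minimizers}. They solve \eqref{cyl} and satisfy $\int|\nabla u|^2=E_k$. The energy of $U_{p,n}$ is $E_k$ times a positive constant depending only on $p$ and $\alpha$. The minimum $E_\rad\ge E_k$ over radial functions does not depend on $k$.

\begin{lemma}\label{Lmon}
Suppose that there is a nonradial minimizer for the parameter $k$. Then there is one which is nonincreasing in $\vartheta\in(0,\pi)$. Moreover, if $k'<k$ then $E_{k'}<E_k$, and all minimizers for $k'$ are nonradial.
\end{lemma}

\begin{proof}
Symmetric decreasing rearrangement in $\vartheta$ does not increase $\Sq(u^\pm)$, and it takes nonradial functions to nonradial functions. Lowering $k$ strictly decreases $\Sq(u^+)+\Sq(u^-)$ when $u_\vartheta\not\equiv0$. Hence $E_{k'}<E_k\le E_\rad$.
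\end{proof}

We bound $E_\rad$ with test functions of Moser type \cite{M,RW}. For $a\le0$ let $\chi_a(s)=\min\{1,4(a-s)^+/P\}$. Then
\begin{equation}\label{moserfn}
\int\chi_a'^2=\frac4P,\qquad\int e^{2s}\chi_a^P=e^{2a-P/2}I_1,\qquad I_1=\frac12+\int_0^{P/4}e^{2x}\Big(1-\frac{4x}P\Big)^Pdx .
\end{equation}
Next let $d_\pm=P/(2\kappa\pm2)$ and $b=e^{1/(\kappa+1)}\approx1.1754$. The tent function $\chi$ with support $[-d_+-d_-,0]$ and vertex $\chi(-d_+)=1$ satisfies
\[
\int\chi'^2=\frac{4\kappa}P,\qquad\int e^{2s}\chi^P=b^{-P}I_2,\qquad I_2=\sum_\pm\int_0^{d_\pm}e^{\pm2x}\Big(1-\frac x{d_\pm}\Big)^Pdx .
\]
Both $I_1$ and $I_2$ increase with $P$. Their values at $P=2$ give $I_1\ge e-2$ and $I_2\ge\frac18$, while $I_1\to1$ and $I_2\to1/\kappa$ as $p\to\infty$. Testing with $\chi-\chi_{-d_+-d_-}$ and using \eqref{constants}, we get
\begin{equation}\label{Esharp}
E_\rad\le E^\sharp:=\Big(\frac{(\kappa-1)^2b^2}P\Big)^{\frac P{p-1}}I_1^{-\frac2{p-1}}+\Big(\frac{4\kappa b^2}P\Big)^{\frac P{p-1}}I_2^{-\frac2{p-1}} .
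\end{equation}
Put
\begin{equation}\label{gdef}
g=\frac p{\kappa+1}\sqrt{\frac{E^\sharp}P},\qquad V_0=p\,g^{p-1}b^{-p},\qquad t_*=\Big(\frac{\kappa-1}{\kappa+1}\Big)^2 .
\end{equation}
Power means tend to the geometric mean as their order tends to zero. Hence, as $p\to\infty$,
\begin{equation}\label{limits}
\begin{gathered}
pE^\sharp\to(\kappa+1)^2b^2<52.9,\qquad g\to b,\\
V_0\to V_\infty:=\frac be\,(\kappa-1)^{2t_*}(2\kappa)^{2-2t_*}<21 .
\end{gathered}
\end{equation}

The last preliminary concerns the Dirichlet Green operator $G$ of $-\Delta_k$ in the half-strip $(-\infty,0)\times(0,\pi)$, and the harmonic function
\[
h=e^{ks}\sin\vartheta .
\]
A function $W$ on $\cyl$ is \emph{admissible} if it is a finite sum of nonnegative functions which are even in $\vartheta$ and monotone in $\vartheta\in(0,\pi)$.

\begin{lemma}\label{Lgreen}
If $W$ is admissible and vanishes for $s>a$, then
\[
G(Wh)\le\frac1k\,\|W\|_{1}\,e^{-2k(s-a)^+}h .
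\]
\end{lemma}

\begin{proof}
By the maximum principle we may replace the half-strip by $\R\times(0,\pi)$. By superposition and the reflection $\vartheta\mapsto\pi-\vartheta$, it is enough to treat $W=\delta_a(s)\mathbf 1_{\{|\vartheta|<t_0\}}$, whose mass is $t_0/\pi$. Let
\[
L(t,\vartheta)=\sum_{j\ge1}\frac2j\sin jt\,\sin j\vartheta=\log\frac{\sin\frac{t+\vartheta}2}{|\sin\frac{t-\vartheta}2|}\ge0 .
\]
Expanding in sine series, we find on the segment $s=a$
\[
2\pi k\,e^{-ka}\,G(Wh)=\int_0^{t_0}L(t,\vartheta)\sin t\,dt=t_0\sin\vartheta+(\cos\vartheta-\cos t_0)L(t_0,\vartheta).
\]
The last term is nonpositive for $\vartheta>t_0$. For $\vartheta<t_0$ it equals $2XY\log(X/Y)$ with $X=\sin\frac{t_0+\vartheta}2$ and $Y=\sin\frac{t_0-\vartheta}2$, so it is at most $X^2-Y^2=\sin t_0\sin\vartheta$. Thus $G(Wh)\le\frac{t_0}{\pi k}e^{ka}\sin\vartheta$ on $s=a$. We conclude by comparison with $e^{-k|s-a|}\sin\vartheta$ on both sides of the segment.
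\end{proof}

\section{Radial solutions}\label{S3}

In this section $u=u(s)$ is the solution of \eqref{cyl} corresponding to $u_p^*$. It does not depend on $\alpha$. We take it negative on $(-\infty,-\ell)$ and positive on $(-\ell,0)$, and set $V=pe^{2s}|u|^{p-1}$. The numbers $\nu_i(p)$ are the negative eigenvalues of $-d^2/ds^2-V$ in $H^1_0(-\infty,0)$. The following facts are proved in \cite{AG}, \cite[Proposition 3.3]{A} and \cite{AGd}.

\begin{proposition}\label{known}
There are exactly two negative eigenvalues, $\nu_1(p)<-1<\nu_2(p)$, and
\[
m(u_p^*)=\sum_{i=1}^2\left(2\left\lceil\frac{2+\alpha}2\sqrt{-\nu_i(p)}\right\rceil-1\right).
\]
The pair $(\nu_1,\nu_2)$ tends to $(-\beta^2,0)$ as $p\to1$, and to $(-\kappa^2,-1)$ as $p\to\infty$.
\end{proposition}

We write $k_*=\sqrt{-\nu_1(p)}$, so that
\begin{equation}\label{ray}
k_*^2=\max_{\psi\in H^1_0(-\infty,0)\setminus\{0\}}\frac{\int(V\psi^2-\psi'^2)}{\int\psi^2}.
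\end{equation}
Let $s_*$ be the maximum point of $u$, and set
\[
A=u'(-\ell),\quad M=u(s_*),\quad D=\frac MA,\quad q=e^{2s_*}M^{p-1},\quad\Lambda=e^{-2\ell}A^{p-1}.
\]
The function $H=\frac12u'^2+\frac1Pe^{2s}|u|^P$ is increasing, since $H'=\frac2Pe^{2s}|u|^P$.

\begin{lemma}\label{Lslope}
For every $p>1$,
\begin{gather}
\label{Lam}\frac{2^P}{\Gamma(P)}\le\Lambda\le\frac P{4(e-2)}\Big(\frac{4\sqrt e}P\Big)^P,\\
\label{Dq}D>\frac P{2(\kappa-1)},\qquad q<\frac{2(\kappa^2-1)}P .
\end{gather}
Moreover $D<0.175\,P$ if $p\ge5$.
\end{lemma}

\begin{proof}
By concavity $|u(s)|\le A|s+\ell|$ for $s<-\ell$. Inserting this in $A=\int_{-\infty}^{-\ell}e^{2s}|u|^p$ gives the lower bound in \eqref{Lam}. On $(-\infty,-\ell)$ the function $|u|$ is the unique positive radial solution, so it minimizes $\Sq$ among radial functions supported there. Integrating $H'$ shows that the minimum equals $PA^2/4$. Hence $PA^2/4\le\Sq(\chi_{-\ell})$, which by \eqref{moserfn} is the upper bound.

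On $(-\ell,s_*)$ we have $0\le H'\le-\frac{2M}Pu''$. With $x=2D/P$, integration gives
\begin{equation}\label{qx}
1\le\frac{2qD^2}P\le1+2x .
\end{equation}
On the same interval $u'^2$ is a concave function of $u^P$, since its derivative is $-\frac2Pe^{2s}$. Hence $A^2(1-(u/M)^P)\le u'^2\le A^2$, and $d=s_*+\ell$ satisfies
\[
1\le\frac dD\le\int_0^1\frac{dt}{\sqrt{1-t^P}}\le1+\frac1P\int_0^1\Big(\frac1{\sqrt{1-y}}-1\Big)\frac{dy}y=1+\frac{\log4}P .
\]
Since $q=\Lambda D^{p-1}e^{2d}$, we deduce from \eqref{Lam} and \eqref{qx} that
\[
1\le\frac{4^x}{2(e-2)}\big(2xe^{x+1/2}\big)^P\qquad\text{and}\qquad\frac{2(Pxe^x)^P}{\Gamma(P+1)}\le1+2x .
\]
At $x=1/(\kappa-1)$ we have $2xe^{x+1/2}=1$ and $4^x<1.4<2(e-2)$. So the first inequality forces $x>1/(\kappa-1)$, and \eqref{Dq} follows from \eqref{qx}.

For $P\ge6$, Stirling's formula turns the second inequality into $2(xe^{1+x})^P\le2.55\sqrt P\,(1+2x)$. This fails for $x=0.35$ and $P=6$, where $xe^{1+x}>1.35$. Hence it fails for all $x\ge0.35$ and $P\ge6$.
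\end{proof}

To compare $u$ with Bessel functions we use an Emden--Fowler transformation. Let $j_i=z_i(0)$, so that $j_1\approx2.40483$ and $j_2\approx5.52008$. Set
\[
\gamma=\frac4{p+3},\qquad\tau=j_1e^{\gamma(s+\ell)},\qquad w(\tau)=c\sqrt\tau\,u(s),
\]
with the constant $c>0$ chosen so that $e^{2s}|u|^{p-1}=\gamma^2\tau^2|w|^{p-1}$. Then
\begin{equation}\label{weq}
w''+\frac w{4\tau^2}+|w|^{p-1}w=0,
\end{equation}
and the nodal zones of $w$ are $(0,j_1)$ and $(j_1,\tau_2)$, where $\tau_2=j_1e^{\gamma\ell}$. For $\varphi(\tau)=\sqrt\tau\,\psi(s)$ and $K=k/\gamma$ we have
\begin{equation}\label{form}
\int_{-\infty}^0\big(\psi'^2+(k^2-V)\psi^2\big)ds=\gamma\int_0^{\tau_2}\Big(\varphi'^2+\frac{K^2-\frac14}{\tau^2}\varphi^2-p|w|^{p-1}\varphi^2\Big)d\tau .
\end{equation}
Let $M_i$ be the maximum of $|w|$ in the $i$-th zone, $\Omega=\sqrt{2/P}$ and $\Omega_i=\Omega M_i^{(p-1)/2}$.

\begin{lemma}\label{Lw}
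We have $1\le M_1\le M_2$ and $\Omega_2M_2\le|w'(j_1)|$. The $i$-th zone has length at most $\pi/\Omega_i$. At a point of that zone with distance $t$ from its boundary, $|w|\ge M_i\sin(\Omega_it)$.
\end{lemma}

\begin{proof}
Sturm comparison with $\sqrt\tau J_0(\tau)$ on $(0,j_1)$ gives $M_1\ge1$. The function $|w|$ is strictly concave in each zone. On either of its two monotone branches, where $\tau$ is a function of $y=|w|$,
\[
w'^2=2\int_{|w|}^{M_i}\Big(y^p+\frac y{4\tau(y)^2}\Big)dy .
\]
Evaluate this at $j_1$ from both sides. Since $\tau(y)<j_1$ on the left and $\tau(y)>j_1$ on the right, we get $M_2\ge M_1$. The same formula gives
\[
w'^2\ge\frac2P\big(M_i^P-|w|^P\big)\ge\Omega_i^2(M_i^2-w^2).
\]
So $\arcsin(|w|/M_i)$ varies with speed at least $\Omega_i$ on each branch, and the other claims follow.
\end{proof}

\subsection{Estimates of the Morse index}

\begin{proposition}\label{Plow}
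For every $p>1$ we have $k_*>\beta$.
\end{proposition}

\begin{proof}
\emph{Case 1: $1<p\le1.6$.} Put $\eta=p-1$ and $K=\beta/\gamma$. Let $\omega$ be the positive multiple of $\sqrt xJ_\beta(x)$ with $\int_0^{j_2}\omega^2=1$. It solves
\[
-\omega''+\frac{\beta^2-\frac14}{x^2}\,\omega=\omega,\qquad\omega(0)=\omega(j_2)=0 .
\]
The power series of the Bessel functions gives, with errors below $10^{-4}$,
\begin{gather*}
\beta=2.3050,\qquad z_1(2)=5.1356,\\
J_\beta(j_1)=0.3570,\qquad J_\beta'(j_1)=0.1965,\qquad J_\beta'(j_2)=-0.3254 .
\end{gather*}
Since $\int_0^{j_2}xJ_\beta^2=\frac12j_2^2J_\beta'(j_2)^2$, it follows that
\begin{equation}\label{num}
\omega(j_1)^2<0.1905,\qquad\omega'(j_2)^2=\frac2{j_2},\qquad\rho:=\frac{j_1\omega'(j_1)}{\omega(j_1)}\in(1.5,\,1.83).
\end{equation}
The Hellmann--Feynman formula and the concavity of $\nu\mapsto z_1(\nu)$, see \cite{E}, give
\begin{equation}\label{HF}
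\beta^2\int_0^{j_2}\frac{\omega^2}{x^2}=\frac{\beta z_1'(\beta)}{j_2}\le\frac\beta{j_2}\cdot\frac{j_2-z_1(2)}{\beta-2}<0.53 .
\end{equation}
By the product formula for $J_\beta$, the function $x\omega'/\omega$ decreases. Hence $\omega(x)\le\omega(j_1)(x/j_1)^\rho$ on $(0,j_1)$. Also, $\omega$ is concave on $(j_1,j_2)$, because $j_1^2>\beta^2-\frac14$.

Let $\delta(x)$ be the distance of $x$ from $\{0,j_1,j_2\}$. Denote by $Q_1$ and $Q_2$ the integrals of
\[
\omega'^2+\frac{K^2-\frac14}{x^2}\,\omega^2-p\sin^\eta(\Omega\delta)\,\omega^2
\]
over $(0,j_1)$ and over $(j_1,j_2)$. We claim that
\begin{equation}\label{claim}
Q_1>0\qquad\text{and}\qquad Q_1+Q_2<0 .
\end{equation}
Integration by parts gives the first inequality:
\[
Q_1\ge\omega(j_1)\omega'(j_1)-\eta\int_0^{j_1}\omega^2\ge\omega(j_1)^2\Big(\frac{1.5}{j_1}-\frac{0.6\,j_1}4\Big)>0 .
\]
Since $K^2-\beta^2=\beta^2(\frac\eta2+\frac{\eta^2}{16})$, it also gives, by \eqref{HF},
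\begin{equation}\label{Qsum}
Q_1+Q_2\le1+0.285\,\eta-p\int_0^{j_2}\sin^\eta(\Omega\delta)\,\omega^2 .
\end{equation}
Consider the law of $\delta$ under the probability measure $\omega^2dx$. Its density at $t$ is at most
\[
\omega(t)^2\mathbf 1_{\{t<j_1/2\}}+\omega(j_1-t)^2+\omega(j_1+t)^2+\omega(j_2-t)^2 .
\]
For the first two terms we use the power bound for $\omega$, and the inequality $(1-y)^{2\rho}\le1-2\rho y+\rho(2\rho-1)y^2$. For the last two we use the tangent lines at $j_1$ and $j_2$. The linear terms cancel, and by \eqref{num} the density is at most
\[
\omega(j_1)^2\Big(2+\frac{\rho(3\rho-1)+\frac12}{j_1^2}\,t^2\Big)+\frac2{j_2}\,t^2\le0.381+0.65\,t^2 .
\]
So on $[0,1]$ the density of $y=\delta/1.31$ lies below the probability density $\frac12+\frac32y^2$. Note that $\Omega\delta<\pi/2$ and $1.31\,\Omega>1.148$. The Taylor coefficients of $\log(\sin z/z)$ are nonpositive, so for $0<y\le1$
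\[
\log\frac{\sin(1.148\,y)}y\ge\log1.148+y^2\log\frac{\sin1.148}{1.148}\ge0.138-0.231\,y^2 .
\]
Therefore
\begin{align*}
p\int_0^{j_2}\sin^\eta(\Omega\delta)\,\omega^2&\ge(1+\eta)\int_0^1y^\eta\big(1+\eta(0.138-0.231\,y^2)\big)\frac{1+3y^2}2\,dy\\
&=1+\eta\Big(0.1605+\frac{0.817}{3+\eta}-0.3465\,\frac{1+\eta}{5+\eta}\Big).
\end{align*}
The last bracket decreases in $\eta$ and exceeds $0.288$ at $\eta=0.6$. With \eqref{Qsum}, this proves \eqref{claim}.

Now we transplant $\omega$ to $(0,\tau_2)$. Let $\lambda=\min\{1,\frac{\tau_2-j_1}{j_2-j_1}\}$. Put $\tau(x)=x$ for $x\le j_1$, and $\tau(x)=j_1+\lambda(x-j_1)\ge\lambda x$ for $j_1\le x\le j_2$. Define $\varphi(\tau(x))=\omega(x)$, and extend $\varphi$ by zero.

We have $\lambda^2M_2^\eta\ge1$. For $\lambda=1$ this is in Lemma \ref{Lw}. For $\lambda<1$, the function $w(\tau(x))$ vanishes at $j_1$ and $j_2$, and it solves a linear equation with potential at most $\frac1{4x^2}+\lambda^2M_2^\eta$. So the inequality follows by Sturm comparison with $\sqrt xJ_0(x)$.

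Lemma \ref{Lw} now gives $|w(\tau(x))|^\eta\ge\sin^\eta(\Omega\delta)$ on $(0,j_1)$, and $\lambda^2|w(\tau(x))|^\eta\ge\sin^\eta(\Omega\delta)$ on $(j_1,j_2)$. Hence the form \eqref{form} with $k=\beta$ is at most $\gamma(Q_1+Q_2/\lambda)$. By \eqref{claim} we have $Q_2<0$, so this is at most $\gamma(Q_1+Q_2)<0$. Thus $k_*>\beta$.

\medskip
\emph{Case 2: $1.6\le p\le5$.} Taking $\psi=u^+$ in \eqref{ray} and using Wirtinger's inequality, we get $k_*\ge\pi\sqrt{p-1}/\ell$. By Lemma \ref{Lw}, $\tau_2\le j_1+\pi/\Omega$, so
\[
\frac{4\ell}{p+3}\le\log\big(1+0.924\sqrt{p+1}\big)\le0.9123+0.116\,(p-1.6).
\]
The second step bounds a concave function by its tangent at $p=1.6$. The inequality
\[
(p+3)\big(0.9123+0.116\,(p-1.6)\big)<5.44\sqrt{p-1}
\]
holds at $p=1.6$ and at $p=5$. Its left side is convex and its right side is concave, so it holds in between. Hence $k_*>4\pi/5.44>\beta$.

\medskip
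\emph{Case 3: $p\ge5$.} Take $\psi=(u^+)^{P/2}$ and let $X=\int_{-\ell}^0u^{p-1}u'^2$. Testing the equation with $(u^+)^p$ gives $\int_{-\ell}^0e^{2s}u^{2p}=pX$, so that
\[
\int(V\psi^2-\psi'^2)=\frac{(p-1)(3p+1)}4X .
\]
On $(-\ell,0)$ we have $2H\ge A^2$. Multiplying by $u^{p-1}$ and integrating gives $\frac{3p+1}PX\ge D^{-2}\int\psi^2$. By Lemma \ref{Lslope},
\[
k_*\ge\frac{\sqrt{p^2-1}}{2D}>\frac1{0.35}\sqrt{\frac{p-1}{p+1}}>2.33 .\qedhere
\]
\end{proof}

\begin{proposition}\label{Pup}
For every $p>1$ we have $k_*<\kappa$.
\end{proposition}

\begin{proof}
\emph{Case 1: $1<p\le2$.} The definition of $w$ gives $|w'(j_1)|^{p-1}=\Lambda(\gamma j_1)^{-P}$. By Lemma \ref{Lw} and \eqref{Lam},
\[
(\gamma j_1\Omega_2)^P=\frac2P(\gamma j_1)^P(\Omega_2M_2)^{p-1}\le\frac{2\Lambda}P\le\Big(\frac{4\sqrt e}P\Big)^P .
\]
Thus $\Omega_2\tau_2\le\sqrt e\,(p+3)/P+\pi$, and
\[
\tau_2\sqrt{pM_2^{p-1}}\le(p+3)\left(\sqrt{\frac{ep}{2P}}+\frac{\pi\sqrt{pP/2}}{p+3}\right)\le2.041\,(p+3),
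\]
because the bracket increases with $p$.

Let $K=\kappa/\gamma<7$. Since $z_1(\nu)/\nu$ decreases \cite{E} and $z_1(7)>11.08$, we have $z_1(K)>2.05\,(p+3)$. So $p|w|^{p-1}$ stays strictly below $z_1(K)^2/\tau_2^2$, the first Dirichlet eigenvalue of $-d^2/d\tau^2+(K^2-\frac14)\tau^{-2}$ on $(0,\tau_2)$. Hence the form \eqref{form} with $k=\kappa$ is positive, that is, $k_*<\kappa$.

\medskip
\emph{Case 2: $p\ge2$.} In each nodal zone let $Y=(p-1)e^{2s}|u|^{p-1}$ and $y=Y'/Y$. Then
\[
y'=-Y-\frac{(y-2)^2}{p-1},\qquad\Big(Y+\frac{y^2}2\Big)'=-\frac{y(y-2)^2}{p-1}.
\]
So $Y$ has a unique maximum point in each zone, and $Y+y^2/2$ is minimal there.

In the first zone $Y+y^2/2\to2$ as $s\to-\infty$. Hence $Y\le2$ and $V\le4$ for $s<-\ell$.

In the second zone let $Y(s_0)=2a^2$ be the maximum, with $a>0$. Since $y(s_*)=2$, \eqref{Dq} gives
\[
a^2\le\frac{(p-1)q}2+1\le\frac{(p-1)\kappa^2+2}P .
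\]
Integrating $y^2\ge2(2a^2-Y)$ from $s_0$, we obtain $Y\le2a^2\sech^2(a(s-s_0))$. Define $r>0$ by $r(r+1)=2p/(p-1)$. Then $V\le r(r+1)a^2\sech^2(a(s-s_0))$ on $(-\ell,0)$. The Schr\"odinger operator on $\R$ with this P\"oschl--Teller well has ground state $\sech^r(a(s-s_0))$ and lowest eigenvalue $-r^2a^2$. From $r\ge1+\frac1{2(p-1)}$ we get $r^2\le\frac{p+1/2}{p-1}\le\frac52$, so that
\[
r^2a^2\le\frac{(p+\frac12)\kappa^2+5}P<\kappa^2-\frac8P .
\]
If $\psi>0$ is the maximizer in \eqref{ray}, it follows that
\begin{equation}\label{PT}
k_*^2<\kappa^2-\frac8P+\frac{4\int_{-\infty}^{-\ell}\psi^2}{\int_{-\infty}^0\psi^2}.
\end{equation}

Suppose that $k_*\ge\kappa$. For $s<-\ell$ we have $\psi''\ge(\kappa^2-4)\psi$, hence $\psi(s)\le\psi(-\ell)e^{4.78(s+\ell)}$. On $[-\ell,-\ell+D/2]$ we have $u\le M/2$ and $s\le s_*$, so $V\le2^{1-p}pq\le\kappa^2$. Thus $\psi$ is convex and increasing up to $-\ell+D/2$. By \eqref{Dq}, the last term in \eqref{PT} is at most $4/(4.78\,D)<7.1/P$. This contradicts $k_*\ge\kappa$.
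\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Propositions \ref{Plow} and \ref{Pup} give \eqref{main}. Inserting \eqref{main} and $0<-\nu_2<1$ in the formula of Proposition \ref{known} gives \eqref{index}. The pair $(\sqrt{-\nu_1},\sqrt{-\nu_2})$ tends to $(\beta,0)$ strictly from above as $p\to1$, and to $(\kappa,1)$ strictly from below as $p\to\infty$. This yields the two equality statements for every $\alpha$.
\end{proof}

\section{$n$-invariant solutions}\label{S4}

Let $u$ be a nonradial minimizer which is nonincreasing in $\vartheta\in(0,\pi)$, as in Lemma \ref{Lmon}. Set $V=pe^{2s}|u|^{p-1}$ and $N=-u_s(0,\cdot)$. The function $V$ is admissible, being the sum of its parts on $\{u>0\}$ and on $\{u<0\}$. Let $\phi$ be the positive multiple of $-u_\vartheta$ for which
\[
d\mu=V\phi h\,\frac{ds\,d\vartheta}{2\pi}
\]
is a probability measure on $\cyl$.

\begin{lemma}\label{Lmu}
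If $a\le0$, and $W$ is admissible and vanishes for $s>a$, then
\begin{equation}\label{kato}
\int W\phi h\le\frac{\|W\|_1}k\int e^{-2k(s-a)^+}d\mu,\qquad\overline{\phi h}(a)\le\frac1k\int e^{-2k(s-a)^+}d\mu .
\end{equation}
Moreover
\begin{equation}\label{KW}
\int u\,d\mu\le\frac p{2(k+1)}\max N .
\end{equation}
\end{lemma}

\begin{proof}
The function $\phi$ is bounded, solves $-\Delta_k\phi=V\phi$, and vanishes on the boundary of the half-strip. So $\phi=G(V\phi)$, and the first inequality in \eqref{kato} follows from Lemma \ref{Lgreen} and the symmetry of $G$. The second follows by letting $W$ concentrate on $\{s=a\}$.

Let $\xi=e^{ks}(u_s\sin\vartheta-ku_\vartheta\cos\vartheta)$. This is the derivative of $u$ along a conformal vector field, and differentiating \eqref{cyl} gives
\[
(\Delta_k+V)\xi=-\frac{2(k+1)}pVuh .
\]
Also $(\Delta_k+V)h=Vh$. We multiply both identities by $\phi$ and integrate by parts. On $s=0$ we have $\phi=0$ and $\xi=-Nh$. With $B_0=-(\phi_sh)(0,\cdot)\ge0$, we obtain
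\[
\frac{2(k+1)}p\int u\,d\mu=\overline{NB_0},\qquad1=\overline{B_0},
\]
which proves \eqref{KW}.
\end{proof}

\subsection{Symmetry for large exponents}

\begin{proposition}\label{Plarge}
There is $p_1$ such that, for $k=\kappa$ and $p\ge p_1$, every minimizer is radial.
\end{proposition}

\begin{proof}
Otherwise there are nonradial monotone minimizers $u$ as above, with $k=\kappa$, along a sequence $p\to\infty$. The letters $c$ and $C$ denote positive constants independent of $p$. A quantity is \emph{negligible} if it is $O(e^{-cp})$. A \emph{band} is a set $\{a\le s\le a+1\}\cap\cyl$. Put $E=E_\kappa$ and $f=e^{2s}|u|^{p-1}u$. By \eqref{limits} and H\"older's inequality, for large $p$,
\begin{equation}\label{basic}
pE\le52.9,\qquad p|\bar u'|\le p\|f\|_1\le52.9 .
\end{equation}

We use two forms of the Moser--Trudinger inequality. If $z$ vanishes for $s\ge a$, then
\begin{equation}\label{MT1}
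\int_{\{s<a\}}e^{2(s-a)}\exp\Big(\frac{2z^2}{\int|\nabla z|^2}\Big)\le C .
\end{equation}
Since $\kappa\ge1$, this follows from Moser's inequality \cite{M} in the disc with polar coordinates $(e^{s-a},\vartheta)$. In particular $\Sq(z)\ge c/p$.

On a flat torus, $\int e^{4\pi z^2}\le C$ if $z$ has mean zero and Dirichlet integral at most $1$, see \cite{F}. We apply this in the flat coordinates $(s,\vartheta/\kappa)$ to $\tilde u$ times a slowly varying cut-off in $s$. Since $\int\tilde u^2\le E$ and $2\kappa/52.9>0.19$, we get
\begin{equation}\label{MT2}
\int_Te^{0.19\,p\,\tilde u^2}\le C\qquad\text{for every band }T .
\end{equation}

Finally, expansion in Fourier series gives $\tilde u=\int\widetilde G f$, with the kernel
\begin{equation}\label{Gt}
\widetilde G=\frac1\kappa\log\left|\frac{1-e^{\kappa(s+s')+i(\vartheta-\vartheta')}}{1-e^{-\kappa|s-s'|+i(\vartheta-\vartheta')}}\right| .
\end{equation}
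We have $|\widetilde G|\le\frac1\kappa\log^+\frac1d+C$, where $d$ is the distance between the two points, and $|\widetilde G|\le Ce^{-\kappa|s-s'|}$ for $|s-s'|\ge1$.

\medskip
\emph{Step 1: the mean of $u$.} Since $\log t\le t^2/(2e)$ and $1/(2e)<0.19$, there is $\delta>0$ such that $\lambda\log(t+2\delta)\le0.19\,t^2-\delta$ for all $t\ge0$ and $|\lambda-1|\le\delta$. By \eqref{basic} and \eqref{MT2}, for such $\lambda$ and every band $T$,
\begin{equation}\label{small}
\int_T(u^\pm)^{\lambda p}\le Ce^{-\delta p}\qquad\text{if }\pm\bar u\le\delta\text{ somewhere in }T .
\end{equation}

Suppose that $\bar u(a)=0$ for some $a\le0$. Then $|\bar u|\le\delta$ for $|s-a|\le c_0p$, with $c_0=\delta/53$. So $f$ is negligible in $L^{1+\delta}$ on every band of this region. By \eqref{Gt}, $\tilde u$ is uniformly negligible for $|s-a|\le1$, and then so is $f$. By elliptic estimates, $\tilde u$ and $\nabla\tilde u$ are negligible on the circle $s=a$.

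In particular $N-\overline N$ is negligible. Pohozaev's identity gives $\overline{N^2}=4E/P$. Replacing $u$ by $-u(s,\pi-\vartheta)$ if necessary, and recalling \eqref{gdef}, we obtain
\begin{equation}\label{Nb}
\frac cp\le N\le\frac{2(\kappa+1)g}p+O(e^{-cp}).
\end{equation}

Since $\int e^{2s}(u^-)^P=\Sq(u^-)\ge c/p$, \eqref{small} shows that $\bar u$ takes negative values. Let $s_1$ be its largest negative zero. Then $\bar u>0$ on $(s_1,0)$, so $f^-$ has negligible integral there. From $-\bar u''=\bar f$ and \eqref{Nb},
\begin{equation}\label{mean}
\bar u(s)\le\Big(\frac{2(\kappa+1)g}p+O(e^{-cp})\Big)|s|\qquad\text{for }s_1\le s\le0 .
\end{equation}

\medskip
\emph{Step 2: the set $Z=\{s\le s_1+c_0p\}\cup\{u\le0\}$ satisfies}
\begin{equation}\label{bad}
\int_Z(1+|u|)\,d\mu=O(e^{-cp}).
\end{equation}
Split $E=\int fu$ into the contributions $E'$ of $\{s<s_1\}$ and $E''$ of $\{s>s_1\}$. By Step 1, $\varepsilon=\max|u(s_1,\cdot)|$ is negligible. Let
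\[
y_1=(|u|-\varepsilon)^+\mathbf 1_{\{s<s_1\}},\qquad y_2=(u-\varepsilon)^+\mathbf 1_{\{s>s_1\}} .
\]
Testing the equation gives $\int|\nabla y_1|^2\le E'$ and $\int|\nabla y_2|^2\le E''$.

We have $\int_{\{s>s_1\}}f\ge\overline N$, so $E''\ge c/p$ by H\"older's inequality. By \eqref{small} and the triangle inequality in $L^P$, $\int e^{2s}y_2^P\ge(1-o(1))E''$. Hence $\Sq(y_2)\le E''+o(1/p)$. By minimality, $E\le\Sq(y_2)+\Sq(\chi_{s_1})$. With \eqref{moserfn} this gives
\begin{equation}\label{Ein}
pE'\le(4e+o(1))R^2,\qquad R=e^{-2s_1/(p-1)}\ge1 .
\end{equation}

Now $V=pe^{2(s-s_1)}(|u|/R)^{p-1}$, and $\log t\le t^2/(2e)-0.008$ for $0<t\le1.5$. So \eqref{MT1} for $y_1$ and \eqref{Ein} show that the integral of $V$ over $\{s<s_1,\ |u|\le1.5R\}$ is negligible. Over $\{s<s_1,\ |u|>1.5R\}$ it is at most $pE'/(1.5R)^2$. Since $4e/2.25<5$, for large $p$ we have
\[
\int_{\{s<s_1\}}V\le5<\kappa .
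\]

By \eqref{small}, the admissible function $(1+|u|)V\mathbf 1_{Z\cap\{s>s_1\}}$ has negligible integral. By \eqref{kato}, the part of $Z$ in $\{s>s_1\}$ therefore satisfies \eqref{bad}. Next, \eqref{kato} with $W=V\mathbf 1_{\{s<s_1\}}$ and $a=s_1$ gives
\[
\mu(s<s_1)\le\frac5\kappa\int e^{-2\kappa(s-s_1)^+}d\mu\le\frac5\kappa\,\mu(s<s_1)+O(e^{-cp}).
\]
So $\mu(s<s_1)$ and the integral in the middle are negligible. Taking $W=|u|V\mathbf 1_{\{s<s_1\}}$, whose integral is bounded by \eqref{basic}, completes the proof of \eqref{bad}.

\medskip
\emph{Step 3: rescaling and tightness.} Set
\[
\sigma=s+\frac p{2(\kappa+1)},\qquad v=p\Big(\frac ug-1\Big),
\]
and regard all functions as functions of $(\sigma,\vartheta)$. Then $-\Delta_\kappa v=pf/g$ and $V=V_0e^{2\sigma}|1+v/p|^{p-1}$, and $\bar v'$ is bounded. By \eqref{KW}, \eqref{Nb} and \eqref{mean},
\begin{equation}\label{two}
\int v\,d\mu\le o(1),\qquad\bar v(\sigma)\le-2(\kappa+1)\sigma+o(1)\quad\text{if }\sigma\ge0\text{ and }s\ge s_1 .
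\end{equation}

For large $p$ we have $p\|f\|_1/(5\kappa g)<1.75<2$. As in \cite{BM}, Jensen's inequality and the bound on $\widetilde G$ then give $\int_Te^{|\tilde v|/5}\le C$ on every band. Let $T_j=\{j\le\sigma\le j+1\}$ and $t\in\R$. We apply \eqref{kato} to the admissible function $W=V_0e^{2\sigma}e^{(1-1/p)\min\{v,t\}}\mathbf 1_{T_j}$, which dominates $V$ on $T_j\cap\{v\le t\}\setminus Z$. This gives
\begin{equation}\label{tail}
\mu\big(T_j\cap\{v\le t\}\setminus Z\big)\le C\exp\Big(2j+\Big(\frac45-\frac1p\Big)t+\frac15\min\{t,\bar v(j)\}\Big).
\end{equation}
Since $2(\kappa+1)/5>2.4$, \eqref{two} shows that the left side is at most $Ce^{-2|j|/5}e^{t/2}$ for $t\le0$, and at most $Ce^{-2|j|/5}e^t$ for $t\ge0$.

Summing over $j$ and using \eqref{bad}, we see that $v^-$ is uniformly integrable with respect to the measures $\mu$. By \eqref{two}, $\int v^+d\mu\le C$. Hence $\mu(v>t)\le C/t$ for $t>0$, and \eqref{tail} shows that the measures $\mu$ are tight in the variable $\sigma$.

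By \eqref{bad}, the circle $s=s_1$ therefore recedes to $\sigma=-\infty$. Also $\bar v(0)$ is bounded. The upper bound is in \eqref{two}. If $\bar v(0)\to-\infty$, then \eqref{tail} would give $\mu(T_j\cap\{v\le t\})\to0$ for all $j$ and $t$, against the tightness and the bound on $\mu(v>t)$.

\medskip
\emph{Step 4: the limit problem.} Along a subsequence, $v\to v_\infty$ in $L^1_\loc(\R\times\mathbb S^1)$ and almost everywhere. The negative part of $pf/g$ tends to zero in $L^{1+\delta}_\loc$ by \eqref{small}. Its positive part is at most $V_0e^{2\sigma+v}$, and converges weakly on compact sets to a finite measure. By Fatou's lemma, $e^{2\sigma+v_\infty}$ is integrable.

In the flat coordinates the limit measure has no atom of mass at least $4\pi$. Indeed such an atom would give $v_\infty\ge-2\log d-C$ nearby, with $d$ the distance from the atom. So $e^v$ is bounded in some $L^r$, $r>1$, near each point, by the Brezis--Merle inequality \cite[Theorem 1]{BM}. Hence $v\to v_\infty$ locally uniformly, and $z=v_\infty+2\sigma+\log V_\infty$ solves
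\[
-\Delta_\kappa z=e^z\ \text{ in }\R\times\mathbb S^1,\qquad\int e^z<\infty .
\]
By the classification in \cite{CW,PT}, every such solution has the form
\[
e^z=\frac{8a^2|\zeta|^2}{(1+|\zeta-\zeta_0|^2)^2},\qquad\zeta=e^{a(\sigma-\sigma_0+i\vartheta/\kappa)},
\]
where $a>0$, $\sigma_0\in\R$, $\zeta_0\in\mathbb C$, and $\zeta_0=0$ unless $a/\kappa$ is an integer.

Moving a constant factor from $h$ to $\phi$, we may take $h=e^{\kappa\sigma}\sin\vartheta$. By the second inequality in \eqref{kato} and the boundary Harnack inequality, $\phi$ converges locally uniformly, along a subsequence, to a solution of $-\Delta_\kappa\phi_\infty=e^z\phi_\infty$. By tightness, $\mu$ converges to the probability measure $\mu_\infty$ with density $e^z\phi_\infty h$. In particular $\phi_\infty>0$ for $0<\vartheta<\pi$. Again by \eqref{kato}, $\overline{\phi_\infty h}$ is bounded and tends to zero as $\sigma\to-\infty$.

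We claim that $a=\kappa$ and $\zeta_0\ge0$. If $\zeta_0\neq0$, this holds because $z$ is even in $\vartheta$ and nonincreasing on $(0,\pi)$. If $\zeta_0=0$, then $y=\overline{\phi_\infty\sin\vartheta}$ is a positive solution of
\[
y''=\big(\kappa^2-2a^2\sech^2(a(\sigma-\sigma_0))\big)y .
\]
It is $O(e^{-\kappa\sigma})$ at $+\infty$ and $o(e^{-\kappa\sigma})$ at $-\infty$, so it decays at both ends. Thus $-\kappa^2$ equals the lowest eigenvalue $-a^2$ of this well, and the claim follows.

Under stereographic projection of $\zeta-\zeta_0$, the function $\phi_\infty$ becomes a positive solution of $-\Delta\phi=2\phi$ on an open hemisphere. Since $2$ is the first Dirichlet eigenvalue there, Picone's identity shows that $\phi_\infty$ is a multiple of the first eigenfunction $\operatorname{Im}\zeta/(1+|\zeta-\zeta_0|^2)$. So the density of $\mu_\infty$ in the $\zeta$-plane is proportional to
\[
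\frac{(\operatorname{Im}\zeta)^2}{(1+|\zeta-\zeta_0|^2)^3}.
\]

\medskip
\emph{Step 5: conclusion.} Integration in polar coordinates around $\zeta_0$ gives
\[
\int\log(1+|\zeta-\zeta_0|^2)\,d\mu_\infty=\frac32,\qquad\int\log|\zeta|\,d\mu_\infty\ge\int\log|\zeta-\zeta_0|\,d\mu_\infty=\frac12 .
\]
The inequality is the rearrangement inequality on each horizontal line. Let $\Theta=\log(8\kappa^2/V_\infty)$. Then
\[
v_\infty=\Theta-2\sigma_0+2\Big(1-\frac1\kappa\Big)\log|\zeta|-2\log(1+|\zeta-\zeta_0|^2).
\]
As $\sigma\to+\infty$ we have $v_\infty+2(\kappa+1)\sigma\to\Theta+2\kappa\sigma_0$. So the second inequality in \eqref{two} gives $-2\sigma_0\ge\Theta/\kappa$. The first one passes to the limit, by the uniform integrability of $v^-$ and Fatou's lemma for $v^+$. Therefore
\[
0\ge\int v_\infty\,d\mu_\infty\ge\Big(1+\frac1\kappa\Big)\Theta-2-\frac1\kappa ,
\]
and $\Theta<2$. But $V_\infty<21$ by \eqref{limits}, so $\Theta>\log10>2$. This contradiction ends the proof.
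\end{proof}

\subsection{Proof of the multiplicity and symmetry results}

\begin{proof}[Proof of Theorem \ref{T2}]
We compare Morse indices as in \cite{GI,A}. The Morse index of $U_{p,n}$ in $H^1_{0,n}$ equals $2$, see \cite{BW} and \cite[Lemma 4.2]{A}. If $U_{p,n}$ is radial, it equals $\pm u_p^*$.

Let $\psi_1$ and $\psi_2$ be the eigenfunctions belonging to $\nu_1$ and $\nu_2$. If $k\le\beta$, then $k^2+\nu_1<0$ by Theorem \ref{T1}. So the second variation at $u_p^*$ is negative definite on the span of $\psi_1$, $\psi_2$ and $\psi_1\cos\vartheta$. Hence $U_{p,n}$ is nonradial. The strict monotonicity of the energies follows from Lemma \ref{Lmon}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{Lmon}, a nonradial minimizer for some $k\ge\kappa$ yields one for $k=\kappa$. So (i) follows from Proposition \ref{Plarge}.

For (ii), let $p>1$ and let $u$ be a nonradial monotone minimizer. Taking $W=V$ and $a=0$ in \eqref{kato} gives $k\le\|V\|_1$. Put $x=1/P<\frac12$. By H\"older's inequality, \eqref{Esharp}, and the lower bounds for $I_1$ and $I_2$,
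\begin{align*}
k\le p\,2^{-2/P}(E^\sharp)^{\frac{p-1}P}&\le\frac pP\Big((\kappa-1)^2b^2(2I_1)^{-2/P}+4\kappa b^2(2I_2)^{-2/P}\Big)\\
&\le(1-x)\big(24.3+28.7\cdot16^x\big)\le(1-x)(53+172.2\,x)<74 .
\end{align*}
Hence all minimizers are radial when $k\ge74$, that is, when $n\ge37(2+\alpha)$.
\end{proof}

\end{document}
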